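\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4}
\begin{document}

\title{Reentrance or first-order transition:\\ the critical thickness of frustrated Kagom\'e films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two ordered phases of a frustrated magnet may be separated by a reentrant paramagnetic phase, or they may meet at a first-order transition. The first case is known exactly for the two-dimensional Kagom\'e Ising model with competing interactions $J_1$ and $J_2$. The exact solution does not extend to coupled layers.

We determine rigorously which case occurs at low temperatures in a film of $L$ such layers, for every $L\ge2$ and every ferromagnetic interlayer coupling $J_\perp$, and in the three-dimensional crystal. There is a critical thickness $L_c=2+J_\perp/J_1$. For $L\le L_c$, the ferromagnetic and the partially disordered phases are separated by a paramagnetic phase whose width in $J_2$ is of order $Te^{-2LJ_1/T}$. For $L>L_c$ and in the crystal, they meet on a single first-order line, which we locate. The value of $L_c$ results from a competition between surface spin flips and domain walls crossing the film.
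\end{abstract}

\pacs{05.50.+q, 64.60.Cn, 75.10.Hk, 75.70.-i}
\maketitle

\section{Introduction}

Competing interactions can make a magnet lose its order on heating and then order again. This reentrance was found exactly in the centered square lattice \cite{VLO} and in the Kagom\'e lattice with nearest-neighbor (NN) and next-nearest-neighbor (NNN) interactions \cite{ADG}. The latter is the main solved example in Diep's review of frustrated thin films \cite{Diep16}, where its properties are expected to persist in three dimensions (3D). Diep and Giacomini ask more generally when a system chooses a reentrant phase rather than a first-order transition \cite{DG}.

Beyond two dimensions (2D), exact results on reentrance concern special models, such as decorated lattices which reduce to the NN Ising model \cite{Decor}. The reader is referred to Ref.~\cite{Diep18} for a survey and to Ref.~\cite{ZK} for recent work on decorations. Monte Carlo simulations of a body-centered cubic (bcc) model indicate that the reentrant zone closes into a first-order line \cite{BCC}. Simulations also show that the order of the transition in face-centered cubic antiferromagnetic films changes with the thickness \cite{Pham}. To our knowledge, a closing of the reentrant phase at a finite thickness has not been proved or located before.

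In this paper we answer the question at low temperatures for the stacked Kagom\'e model. The mechanism is a form of order by disorder \cite{Villain}, and it leads to an effective model of the axial NNN type \cite{FS}. We borrow from Refs.~\cite{DS,BKL,BS} the idea of summing the cheapest excitations first and defining contours afterwards, on a scale which depends on the temperature.

Section \ref{back} recalls the single layer and the mathematical tools. Section \ref{films} gives the phase diagram and its proof. Section \ref{concl} contains our conclusions.

\section{Background}\label{back}

\subsection{Reentrance in a Single Layer}

We set $k_B=1$, take $J_1>0$ and define
\begin{equation}
u=e^{-2J_1/T},\qquad \delta=(J_1+J_2)/T .
\end{equation}
Near $J_2=-J_1$, a single layer has a ferromagnetic phase F and a partially disordered phase X. At low $T$, the exact critical condition \cite{ADG,Diep16} becomes $\frac14e^{2\delta}-\frac12e^{-2\delta}=\pm u+O(u^2)$. The two critical lines are thus
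\begin{equation}\label{exact}
\delta=\tfrac14\ln2\pm u/\sqrt2+O(u^2),
\end{equation}
and the paramagnetic phase P lies between them.

\subsection{Methods}

We use three standard results.

(i) \emph{Tree bound.} Consider objects $\pi$ with weights $\omega(\pi)\ge0$, sizes $n(\pi)\ge1$ and a symmetric relation $\sim$. Suppose that, for some $\xi\le1$ and all $\pi$,
\begin{equation}\label{tree}
\sum_{\pi'\sim\pi}\omega(\pi')e^{n(\pi')}\le\xi\,n(\pi).
\end{equation}
Then the connected families containing $\pi$ have total product weight at most $\omega(\pi)e^{\xi n(\pi)}$. This follows by induction on the depth of a spanning tree. The families with at least two members therefore contribute at most $\xi\,\omega(\pi)n(\pi)e^{n(\pi)}$.

(ii) \emph{Cluster expansion} \cite{KP}. Consider a gas of polymers with complex weights $\omega(P)$. Suppose there are $a,a'\ge0$ such that, for all $P$,
\begin{equation}\label{KP}
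\sum_{P'\ {\rm incompatible\ with}\ P}|\omega(P')|\,e^{a(P')+a'(P')}\le a(P).
\end{equation}
Then the partition function is nonzero, and its logarithm is an absolutely convergent sum over clusters of polymers. The clusters incompatible with $P$, each multiplied by $e^{\sum a'}$, contribute at most $a(P)$ in absolute value.

(iii) \emph{Pirogov--Sinai theory} \cite{BI,BK}; see also Ref.~\cite{FRU}. Suppose that a partition function on tori of dimension $d\ge2$ has the form
\begin{equation}\label{PS}
Z=\sum\prod_Y\rho(Y)\prod_je^{-e_j|\Omega_j|}.
\end{equation}
A contour $Y$ is a connected union of $|Y|$ unit cubes, with a label $j$ from a finite set on each component of its boundary. The sum runs over non-touching contours with matching labels, and $\Omega_j$ is the remaining region with label $j$. The $e_j$ and $\rho(Y)$ are real, translation invariant and smooth in some parameters, and $\rho$ need not be positive. Assume that the derivatives of $e_j$ up to fourth order are bounded by $B$. Assume also that $\rho(Y)$ and its derivatives up to fourth order are bounded in modulus by $e^{-(K+e_0)|Y|}$, where $e_0=\min_je_j$.

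Let $\eta>0$, and let $K$ exceed a constant depending only on $\eta$, $B$, $d$ and the number of labels. Then the free energy per cube is $\min_jf_j$, where the $f_j$ are $C^1$ functions such that $f_j-e_j$ and its first derivatives are at most $\eta$ in modulus. The labels which attain the minimum are called stable.

\section{Frustrated Kagom\'e Films}\label{films}

\subsection{Model and Ground State}

Each layer has Ising corner spins at the points $(x,y)$ of a square lattice. The squares whose lower left corner has $x+y$ even are called plaquettes, and each contains a central spin $\sigma_5$. The corners $\sigma_1,\sigma_2$ lie in one row, and $\sigma_4,\sigma_3$ face them in the other row. The Hamiltonian is
\begin{equation}
H=-\sum_{\rm plaq.}\Big\{J_1\big[\sigma_5(\sigma_1+\sigma_2+\sigma_3+\sigma_4)+\sigma_1\sigma_2+\sigma_3\sigma_4\big]+J_2(\sigma_1\sigma_4+\sigma_2\sigma_3)\Big\}-J_\perp\sum_{z\text{-bonds}}\sigma\sigma' .
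\end{equation}
The first sum is the model of Refs.~\cite{ADG,Diep16} in each layer. The second, with $J_\perp>0$, couples every spin to the one above it. A film has $L\ge2$ layers and two free surfaces. It is periodic in $x$ and $y$, and the bulk crystal is periodic in $z$ as well.

Let $q=e^{-2J_\perp/T}$, and call a bond broken when its spins are opposite. Up to a constant, the Boltzmann weight is
\begin{equation}\label{weight}
q^{\#\,\text{broken $z$-bonds}}\ \exp\Big(\delta\sum_{y\text{-bonds}}\sigma\sigma'\Big)\prod_{\rm plaq.}u^{E},
\end{equation}
where $2E=4-\sigma_5(\sigma_1+\sigma_2+\sigma_3+\sigma_4)-\sigma_1\sigma_2-\sigma_3\sigma_4+\sigma_1\sigma_4+\sigma_2\sigma_3$. There are four cases:
\begin{itemize}
\item Four equal corners (type F): $E=0$ if $\sigma_5$ agrees with them, and $E=4$ otherwise.
\item $\sigma_1=\sigma_2=-\sigma_3=-\sigma_4$ (type X): $E=0$ for both values of $\sigma_5$.
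\item Exactly three equal corners: $E=1$ if $\sigma_5$ agrees with them, and $E=3$ otherwise.
\item Both $x$-bonds broken: $E=2$ or $4$.
\end{itemize}
In every case
\begin{equation}\label{Ebound}
E\ge\text{number of broken $x$-bonds of the plaquette}.
\end{equation}

We call \emph{sheet} the set of corner spins with a given $y$, together with their $x$- and $z$-bonds. At $J_2=-J_1$, each sheet is uniform in the ground state, but the signs of different sheets are arbitrary. Parallel sheets correspond to F and alternating sheets to X.

\subsection{Elementary Excitations: Flips and Kinks}

We treat films and the bulk together. In a film, a \emph{site} is a vertical line of $\bar L=L$ corner spins, and a \emph{cell} is a vertical stack of $L$ plaquettes. The $r=2$ surface spins of a site are called \emph{flippable}. In the bulk, a site is one corner spin, which is flippable, so that $\bar L=r=1$, and a cell is one plaquette.

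The symbols $O$ and $o$ refer to $T\to0$ at fixed $L,J_1,J_\perp$, uniformly for bounded $\delta$. Constants $C$ depend neither on $T$ nor on the volume.

Let us first sum over the central spins, leaving aside the factor containing $\delta$. In a film, a cell between two uniform sheets has the weight
\begin{equation}
\lambda_F=1+O(u^4q+u^{4L})\qquad\text{or}\qquad\lambda_X=2(1+q)^{L-1}.
\end{equation}
In the bulk, a vertical chain of central spins gives ${\rm Tr}\prod_p\mathcal T_p$, where the product runs over its cells and
\begin{equation}\label{TM}
\mathcal T_p=Q^{1/2}\,{\rm diag}\big(u^{E(\sigma_5=+)},u^{E(\sigma_5=-)}\big)\,Q^{1/2},\qquad Q=\begin{pmatrix}1&q\\q&1\end{pmatrix}.
\end{equation}
The eigenvalues are $1\pm q$ for type X, and the roots of $(\lambda-1)(\lambda-u^4)=q^2u^4$ for type F. The largest ones are $\lambda_X=1+q$ and $\lambda_F=1+O(q^2u^4)$. In both cases the ratio $\vartheta$ of the small to the large eigenvalue is at most $e^{-2q}$ at low $T$. The leading unit eigenvector $\chi$ is $(1,1)/\sqrt2$ for X, and it tends to the aligned state for F.

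For signs $s_1,\dots,s_4$ on the four sites of a cell $p$, we define
\begin{equation}
\Lambda_p=\sqrt{\lambda_F\lambda_X}\;e^{\kappa_0(s_1s_4+s_2s_3)},\qquad \kappa_0=\bar L\delta+\tfrac14\ln(\lambda_F/\lambda_X).
\end{equation}
This equals $\lambda_Fe^{2\bar L\delta}$ for type F and $\lambda_Xe^{-2\bar L\delta}$ for type X. Weights of excitations are measured relative to $\prod_p\Lambda_p$.

A \emph{flip} is the reversal of one flippable spin among uniform sheets. Let $\tau,\tau'=\pm$ be the products of the sign of its sheet with the signs of the two neighboring sheets. The flip breaks one $z$-bond in a film and two in the bulk. It also turns one plaquette on each side into a plaquette with three equal corners. On an F side this gives a factor $ue^{-2\delta}[1+o(1)]$. On an X side the central spin is unbiased, and the factor is $\frac12(u+u^3)e^{2\delta}$. In the bulk these factors are defined as $e^{\mp2\delta}\langle\chi|\mathcal T_p|\chi\rangle/\lambda$. The weight of a flip is therefore
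\begin{equation}\label{flip}
w_{\tau\tau'}=\epsilon\,a_\tau a_{\tau'},\qquad a_+=e^{-2\delta}[1+o(1)],\qquad a_-=\tfrac12e^{2\delta}(1+u^2).
\end{equation}
Here the $o(1)$ does not depend on $\delta$, and $\epsilon=u^2q$ in a film, $\epsilon=u^2q^2$ in the bulk.

A \emph{kink} is a straight wall across a film, at which one sheet changes sign. It alters a single cell, and its weight is
\begin{equation}\label{kink}
\Gamma=\frac{u^L[1+o(1)]}{\sqrt{\lambda_F\lambda_X}}=\frac{u^L}{\sqrt2}\,[1+o(1)].
\end{equation}
This weight depends neither on $\delta$ nor on the signs of the sheets. In the bulk we put $\Gamma=0$.

Independent flips would multiply the weight of a site by $(1+w_{\tau\tau'})^r$. Together with $\Lambda_p$, this produces the following NN and NNN couplings between sheets:
\begin{equation}\label{kappa}
\kappa_1=\kappa_0+\frac r2\ln\frac{1+w_{++}}{1+w_{--}},\qquad
\kappa_2=\frac r4\ln\frac{(1+w_{++})(1+w_{--})}{(1+w_{+-})^2}.
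\end{equation}
Since $w_{+-}^2=w_{++}w_{--}$, we have $\kappa_2\ge0$ and
\begin{equation}\label{k2}
\kappa_2=\frac{r\epsilon}4\Big[\big(e^{-2\delta}-\tfrac12e^{2\delta}\big)^2+o(1)\Big].
\end{equation}
Moreover $d\kappa_1/d\delta=\bar L+O(\epsilon)$. Hence $\kappa_1$ has a unique zero $\delta_0(T)$ in $[-1,1]$, given by
\begin{equation}\label{d0}
\delta_0=\frac{\ln2+(L-1)\ln(1+q)}{4L}+O(\epsilon+u^{4L})\quad\text{(film)},\qquad
\delta_0=\frac{\ln(1+q)}4+O(\epsilon)\quad\text{(bulk)}.
\end{equation}

The square in Eq.~(\ref{k2}) vanishes only at $\delta=\frac14\ln2$. For $L\ge2$ and in the bulk, the flips thus leave a coupling $\kappa_2$ of order $\epsilon$ at the point where $\kappa_1$ vanishes. This coupling favors both F and X over all other stackings, whereas the kinks tend to disorder each sheet. In a film we have $\Gamma\propto u^L$ and $\epsilon=u^{L_c}$, with
\begin{equation}
L_c=2+J_\perp/J_1 .
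\end{equation}
We shall prove that the comparison of these two powers decides the phase diagram.

\subsection{Phase Diagram}

To define the phases, we add fields in units of $T$. The corner spins feel $b(y)=b_1+(-1)^yb_2$, and the central spins of even and odd rows feel $b_3$ and $b_4$. Let $\psi$ be the thermodynamic limit of $\ln Z$ per corner spin. It is convex in $(\delta,b_1,\dots,b_4)$. Its subgradients at zero field form the set of equilibrium values of $(M_0,\dots,M_4)$. Here $M_0$ is the correlation across a $J_2$ bond, $M_1$ and $M_2$ are the uniform and staggered magnetizations of the corner spins, and $M_3,M_4$ measure the magnetizations of the central spins.

We fix a small $\eta>0$ and use the following definitions.
\begin{itemize}
\item Phase F: this set is a segment whose two ends have $(M_0,M_1,M_2)$ within $\eta$ of $(1,\pm1,0)$.
\item Phase X: it is a segment whose two ends have $(M_0,M_2)$ within $\eta$ of $(-1,\pm1)$, and $M_1=M_3=M_4=0$ exactly. The corner spins are ordered and the central spins are unmagnetized.
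\item Phase P: $\psi$ is analytic in the temperature, the couplings and any periodic field, and spin correlations decay exponentially.
\end{itemize}

\medskip
\noindent\textbf{Theorem.} \emph{Fix $J_1,J_\perp>0$, and consider a film with $L\ge2$ layers or the bulk. There are $T_0,c_1,c_2>0$ such that the following holds for $0<T\le T_0$ and $|\delta|\le1$.}

\emph{(a) If $L\le L_c$, the film is in phase F for $\delta\ge\delta_0+c_2u^L$, in phase P for $|\delta-\delta_0|\le c_1u^L$, and in phase X for $\delta\le\delta_0-c_2u^L$.}

\emph{(b) If $L>L_c$, and in the bulk, there is $\delta_c=\delta_0+o(\epsilon)$ such that the system is in phase F for $\delta>\delta_c$ and in phase X for $\delta<\delta_c$. The two phases coexist at $\delta_c$, where $\partial\psi/\partial\delta$ jumps by at least $2-2\eta$.}
\medskip

Let us see what this means on heating, with $J_2/J_1$ fixed slightly above $-1$. Taking $T_0$ small, we may assume that $\delta_0-c_2u^L$ in case (a), and $\delta_c$ in case (b), are positive. At $T=J_1+J_2$ we have $\delta=1$ and the phase is F. At $T=T_0$, $\delta$ is close to zero and the phase is X. A film with $L\le L_c$ crosses $\delta_0(T)$ in between, so it visits F, P, X and finally the high-temperature paramagnet. A thicker film, or the crystal, passes from F to X discontinuously and is never paramagnetic in between.

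For $J_\perp=J_1$, the low-temperature reentrance therefore survives in two and three layers and disappears from four layers on. As a check, Eqs.~(\ref{kink}) and (\ref{d0}) at $L=1$ reproduce, to leading order, the half-width and the center of the exact region (\ref{exact}).

The next three subsections prove the theorem.

\subsection{Effective Hamiltonian}

In the bulk, the central chains of phase X have a correlation length of order $1/q$, so we rescale the $z$ axis. We put $m=\lceil q^{-3/2}\rceil$ and use the distance $\max(|\Delta x|,|\Delta y|,|\Delta z|/m)$ between sites. Then $m\epsilon\to0$, and $e^{-qm}$ is smaller than any power of $\epsilon$. In a film we put $m=1$ and use the distance $\max(|\Delta x|,|\Delta y|)$.

We allow $\delta,b_1,b_2$ to be complex, with modulus at most 2. We also multiply the weight of each cell by $1+g_p$, where $|g_p|\le\epsilon^2$. In a film, $g_p$ is any complex function of the spins of the cell. In the bulk it is a function of the central spin. Small fields $b_3,b_4$ are included in this way.

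For a configuration $s_i=\pm1$ on the sites, let $\tau,\tau'$ be the products of $s_i$ with its two neighbors along $y$. We define
\begin{equation}\label{phi}
\phi_i=\tfrac14\ln(\lambda_F\lambda_X)+\tfrac12\kappa_0(\tau+\tau')+\bar Lb(y)s_i+r\ln(1+w_i),\qquad w_i=w_{\tau\tau'}e^{-2b(y)s_i}.
\end{equation}
At zero field, $\phi_i={\rm const}+\frac12\kappa_1(\tau+\tau')+\kappa_2\tau\tau'$.

\medskip
\noindent\textbf{Lemma.} \emph{Let $\gamma=0$ or $\gamma=\Gamma$. At low $T$ and on large tori,}
\begin{equation}\label{rep}
Z=\sum_se^{\sum_i\phi_i}\sum_{\{D\}}\gamma^{\,k_{\rm out}}\prod_D\zeta_D(s).
\end{equation}
\emph{The ``defects'' $D$ are disjoint connected unions of balls of radius 3. The exponent $k_{\rm out}$ counts the pairs of neighboring sites of a sheet which have opposite signs and do not lie in a common defect, with $0^0=1$. The function $\zeta_D$ depends only on $s$ in $D$. It is analytic in the parameters and real when they are real. With $\|\zeta_D\|=\sum_{s\ {\rm on}\ D}|\zeta_D(s)|$, one has for every fixed $R$}
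\begin{equation}\label{nu}
\sum_{D\ni i}\|\zeta_D\|\,R^{|D|/m}\le m\nu,\qquad
\nu=\begin{cases}O(\Gamma)+o(\epsilon)&\text{if }\gamma=0,\\ o(\Gamma+\epsilon)&\text{if }\gamma=\Gamma.\end{cases}
\end{equation}

The proof has three steps.

\emph{1. Factorization.} We expand $\prod_p(1+g_p)$ and call a cell \emph{marked} when $g_p$ is chosen. Consider pairs $(s,A)$, where $s$ is for now a configuration of all corner spins and $A$ is a set of flippable spins. Let $\sigma$ be $s$ reversed on $A$. The pair is \emph{proper} if $A$ is exactly the set of flippable spins which are opposite, in $\sigma$, to all their neighbors in the sheet. A proper pair gets the weight $W$ of $\sigma$, summed over the central spins, and other pairs get $W=0$. Each $\sigma$ comes from one proper pair, so $Z=\sum W$. In a film, $s_i$ denotes the value of $s$ in the first layer.

A site is \emph{active} if it contains a spin of $A$, contains an end of a sheet bond broken in $s$, or is a corner of a marked cell. A cell without active corners is \emph{quiet}. In a film, a quiet cell has exactly the weight $\Lambda_p$.

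In the bulk, a \emph{run} is a maximal vertical sequence of quiet cells, and its matrices (\ref{TM}) are all equal. For each run of length $\ell>m$ we write
\begin{equation}
\mathcal T^\ell=\lambda^\ell\big[\Pi+\vartheta^\ell(1-\Pi)\big],\qquad\Pi=|\chi\rangle\langle\chi| .
\end{equation}
The run is called a \emph{string} when the second term is chosen. We make the strings part of the configuration, allowing any vertical segments but setting $W=0$ unless they are runs longer than $m$. The projectors $\Pi$ have rank one, so they cut each trace into scalar factors. Within one factor, consecutive non-quiet cells are separated by at most $m$ cells or by a string.

Take the active sites and the corners of all cells of strings, and join those at distance at most 2. We call the components \emph{clusters}. Each non-quiet cell, each nontrivial scalar factor and each nontrivial condition on $A$ or on a string involves only one cluster. Therefore
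\begin{equation}\label{fact}
W=W_\emptyset\prod_{\mathcal C}W(\mathcal C),\qquad W_\emptyset=\prod_p\Lambda_p\prod_ie^{\bar Lb(y)s_i},
\end{equation}
where $W(\mathcal C)$ depends only on the configuration within distance 2 of $\mathcal C$.

\emph{2. Summation of the flips.} On the same configurations we define a reference weight $W_0$. It vanishes if there is a mark, a string, or a $z$-bond broken in $s$. Otherwise it is $W_\emptyset$, times $w_i$ for each spin of $A$ at the site $i$, times $\gamma$ for each pair of opposite neighboring sites along $x$. It factorizes over the same clusters as $W$. By Eqs.~(\ref{flip}) and (\ref{kink}), $W(\mathcal C)=W_0(\mathcal C)$ if $\mathcal C$ is a single flip. When $\gamma=\Gamma$, the same holds for a single kink.

We insert $W(\mathcal C)=W_0(\mathcal C)+[W(\mathcal C)-W_0(\mathcal C)]$ in Eq.~(\ref{fact}) and expand. A cluster is \emph{selected} if it carries the difference. The defects are obtained by merging the overlapping 3-neighborhoods of the selected clusters.

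Fix $s$ and the selected clusters. At every site at distance greater than 2 from them, the sum over $A$ is free and gives $(1+w_i)^r$. At the other sites we multiply and divide by this factor. This yields Eq.~(\ref{rep}). Explicitly, $\zeta_D$ is the sum, over the selected clusters generating $D$, of the product of
\begin{itemize}
\item the differences $W(\mathcal C)-W_0(\mathcal C)$;
\item the factors $(1+w_i)^{-r}$ within distance 2 of these clusters, and the indicator that no other site there is active;
\item a factor $\gamma$ for every other pair of opposite neighboring sites of a sheet in $D$.
\end{itemize}
In a film, nonuniform sites occur only in selected clusters, and the sum over their layers $2,\dots,L$ is included in $\zeta_D$.

\emph{3. Estimate.} A \emph{wall} is a connected component of the lines dual to the bonds of a sheet broken in $\sigma$. Let it cross $k$ $x$-bonds and $v$ $z$-bonds. For a proper pair, every active site is within distance 1 of a broken sheet bond of $\sigma$ or of a mark. By Eq.~(\ref{Ebound}), a non-quiet cell with $k_p$ broken $x$-bonds has weight, or matrix norm, at most $Cu^{k_p}|\Lambda_p|$, with an extra factor $\epsilon^2$ if it is marked. Quiet cells have normalized norm 1. Thus $|W(\mathcal C)|$ is bounded by a product over the following \emph{pieces}:
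\begin{center}
\begin{tabular}{|l|c|c|}
\hline
piece&weight&size $n$\\ \hline
wall&$C^{k+v}u^kq^v$&$k+v$\\
mark&$C\epsilon^2$&1\\
string of length $\ell$&$e^{-2q\ell}$&$\lceil\ell/m\rceil$\\ \hline
\end{tabular}
\end{center}
The same bound holds for $|W_0(\mathcal C)|$ if its flips and kinks are counted as a second copy of the corresponding walls.

The pieces of a defect form a connected family when pieces within distance 10 are linked. Let $n$ be their total size. They determine $D$, and $|D|\le Cmn$. They determine $s$ on $D$ up to $C^n$ choices. This is clear in a film. In the bulk $\gamma=0$, so all broken bonds in $D$ are known, and $D$ meets the sheets in at most $Cn$ components. The factors $(1+w_i)^{-r}$ contribute at most $e^{C\epsilon mn}\le C^n$. All these factors, and $R^{|D|/m}$, can be absorbed by multiplying the weight of each piece $\pi$ by $C^{n(\pi)}$.

We now sum over single pieces, up to translations. There are at most $C^n$ walls of size $n$, and they satisfy the following constraints.
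\begin{itemize}
\item A wall joining the two surfaces of a film has $k\ge L$. Only a kink has $(k,v)=(L,0)$.
\item Any other non-winding wall of a film has $k\ge2$ and $v\ge1$. Only a flip has equality in both.
\item A non-winding wall in the bulk has $k\ge2$ and $v\ge2$. Again only a flip has equality in both.
\item A winding wall is at least as long as the torus. The sum over such walls tends to zero as the torus grows.
\end{itemize}
Flips therefore contribute $O(\epsilon)$, kinks $O(\Gamma)$, and all other walls $O\big((u+q)(\epsilon+\Gamma)\big)$. Marks contribute $O(\epsilon^2)$, and strings $\sum_{\ell>m}C^{\ell/m}e^{-2q\ell}=o(\epsilon^2)$. These estimates hold for every fixed value of $C$.

At most $Cm\,n(\pi)n(\pi')$ translates of a piece $\pi'$ are linked to a given $\pi$. So Eq.~(\ref{tree}) holds with $\xi=O(m(\epsilon+\Gamma))\to0$. If $i\in D$, some piece $\pi$ of $D$ is within distance 10 of $i$, which leaves at most $Cm\,n(\pi)$ positions for it. By the tree bound, families of two or more pieces contribute $m\,o(\epsilon+\Gamma)$ to Eq.~(\ref{nu}). A single flip is never selected, and a single kink is selected only if $\gamma=0$. This proves the lemma. The bounds obtained are invariant under the lattice translations and do not depend on the $g_p$.

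\subsection{Ordered Phases and First-Order Transition}

We use Eq.~(\ref{rep}) with $\gamma=0$. Let $R$ be a large constant, and let $\nu>0$ be the bound (\ref{nu}) for $R^3$. We divide the system into blocks made of two sheets $y=2j,2j+1$, with $N$ sites along $x$ and, in the bulk, $m$ sites along $z$. Each sheet of a block has $V=Nm$ sites. Since $m\nu\to0$, we can choose $N$ even with
\begin{equation}
\tfrac12\le V\nu\le1 .
\end{equation}
The blocks form a lattice of dimension $d=2$ for a film and $d=3$ for the bulk.

At zero field and real $\delta$, the maximum of $\phi_i$ is attained with $\tau=\tau'$. A site with $\tau\ne\tau'$ lies below it by $\Delta=|\kappa_1|+2\kappa_2$. We work near a real value $\delta_*\in[-1,1]$ at which
\begin{equation}\label{cond}
\Delta\ge2\nu\ln R,\qquad\text{so that}\qquad e^{-V\Delta}\le1/R .
\end{equation}
As parameters we take $V(\delta-\delta_*)$, $Vb_1$, $Vb_2$ and $2\bar Lb_{3,4}/\epsilon^2$, each in the complex unit disk. In this domain $|g_p|\le\epsilon^2$, and $\sum\phi_i$ changes by $O(1)$ per block.

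A block which meets no defect is \emph{clean}. Its two sheets are uniform, and their signs define its label: $++$ and $--$ are of type F, while $+-$ and $-+$ are of type X. A block is \emph{correct} if it and all blocks touching it are clean and have the same label $j$. Its weight is then $e^{-e_j}$, where $-e_j$ is the sum of $\phi_i$ over the block in the periodic state $j$. The contours $Y$ are the components of the set of incorrect blocks.

Correct blocks which touch have equal labels, each defect lies in one contour, and $\phi_i$ involves only neighboring sites. Once the contours and their boundary labels are fixed, the remaining sum therefore factorizes over contours. This gives Eq.~(\ref{PS}), with real $\rho(Y)$ for real parameters.

Call a block \emph{costly} if it is not clean, or if $\tau\ne\tau'$ at all $V$ sites of one of its sheets. Clean blocks adjacent along $x$ or $z$ have the same label, since every broken sheet bond lies in a defect. Suppose that two clean blocks adjacent along $y$ have labels $(s_1,s_2)\ne(s_3,s_4)$. Then $s_1\ne s_3$ or $s_2\ne s_4$, so one of them is costly. Hence every incorrect block is costly or touches a costly block. Costly blocks are incorrect, so $Y$ contains at least $|Y|/3^d$ of them.

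Each clean costly block gives a factor $1/R$ by Eq.~(\ref{cond}). A defect meets at most $3|D|/m$ blocks. We extract $1/R$ for each of these, at the price of a factor $R^{3|D|/m}$. Since $|D|\ge m$, Eq.~(\ref{nu}) bounds the sum over the defects in $Y$ and their spins by
\begin{equation}
\exp\Big(\sum_{D\subset Y}\|\zeta_D\|R^{3|D|/m}\Big)\le e^{2V\nu|Y|}\le e^{2|Y|}.
\end{equation}
These data fix all broken sheet bonds, which leaves at most $4^{|Y|}$ choices of $s$. Using the maximum of $\phi_i$ at all other sites, we obtain
\begin{equation}
|\rho(Y)|\le\big(CR^{-1/3^d}\big)^{|Y|}e^{-e_0|Y|},
\end{equation}
where $e_0$ is taken at $\delta_*$ and zero field, and $C$ does not depend on $R$.

On the disks of radius $1/2$, Cauchy's formula gives the same bound for the derivatives, with a larger $C$. The derivatives of $e_j$ are bounded, so $e_0$ varies only by $O(1)$. We can thus fix $R$, independently of $T$, so large that result (iii) applies. It gives
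\begin{equation}
\psi=-\min_jf_j/(2V\bar L).
\end{equation}

The subgradients of $\psi$ form the convex hull of the gradients of $-f_j/(2V\bar L)$ over the stable labels. By Eq.~(\ref{phi}), the components $(M_0,M_1,M_2)$ of these gradients are $(1,\pm1,0)$ for type F and $(-1,0,\pm1)$ for type X, with errors at most $\eta/2+O(\epsilon)\le\eta$. By spin reversal, the two labels of one type are stable together at zero field. If only type F is stable, the phase is F.

If only type X is stable, consider the reflection $y\to1-y$ combined with spin reversal. This symmetry maps the segment of subgradients to itself. It preserves $M_2$ and reverses $M_1,M_3,M_4$. The two ends have different $M_2$, so each of them is fixed. Thus $M_1=M_3=M_4=0$, and the phase is X.

At zero field $e_X-e_F=4V\kappa_1$, and $|f_j-e_j|\le\eta$. Under condition (\ref{cond}), the phase is therefore F if $\kappa_1\ge\nu$ and X if $\kappa_1\le-\nu$. It remains to see where this condition holds.

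\emph{Thin films.} For $L\le L_c$ we have $\nu=O(u^L)$. Both $|\kappa_1|\ge\nu$ and condition (\ref{cond}) hold when $|\delta-\delta_0|\ge c_2u^L$ with $c_2$ large. This proves the statements on F and X in part (a).

\emph{Thick films and bulk.} Here $\Gamma=o(\epsilon)$, so $\nu=o(\epsilon)$. By Eqs.~(\ref{k2}) and (\ref{d0}), $\kappa_2\ge\epsilon/C$ when $|\delta-\delta_0|\le1/20$. Outside this interval $|\kappa_1|\ge1/C$. Condition (\ref{cond}) thus holds on the whole range $|\delta|\le1$, and at each point type F or type X is stable.

If type F is stable at some $\delta$, then $\psi$ has a slope close to $+1$ there. By convexity, type X, whose slope is close to $-1$, cannot be stable at any larger $\delta$. There is hence a single point $\delta_c$ which separates X from F. Both types are stable there, by continuity of the $f_j$. Finally $|\kappa_1(\delta_c)|\le\nu$, which gives $\delta_c=\delta_0+o(\epsilon)$. This proves part (b).

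\subsection{Reentrant Phase}

Let $L\le L_c$ and $|\kappa_1|\le c\Gamma$, with $c$ a small constant. We use Eq.~(\ref{rep}) with $\gamma=\Gamma$ and $b_1=b_2=0$. Since $\epsilon\le u^L$, we have $\nu=o(\Gamma)$. Also $\delta\to(\ln2)/(4L)$, where the square in Eq.~(\ref{k2}) is less than $1/4$. At low $T$, therefore,
\begin{equation}\label{ratio}
0\le\kappa_2\le u^L/8\le0.18\,\Gamma .
\end{equation}
For $L=L_c$ the ratio $\kappa_2/\Gamma$ does not tend to zero, so we must keep track of numerical constants.

\emph{Polymers.} An $x$-bond not contained in a defect has the weight $\frac12(1+\Gamma)(1+\theta ss')$, where $\theta=(1-\Gamma)/(1+\Gamma)\le e^{-2\Gamma}$. We factor out $\frac12(1+\Gamma)$ for every $x$-bond, which multiplies $\zeta_D$ by at most $2^{|D|}$. We then expand the resulting function in the $2^{|D|}$ products of spins of $D$. Each coefficient is at most $\|\zeta_D\|$ in modulus. For $\kappa=\kappa_1,\kappa_2$ we write $e^{\kappa ss'}=\cosh\kappa\,(1+ss'\tanh\kappa)$.

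Expanding all products gives graphs made of $x$-edges (weight $\theta$), short rungs ($\tanh\kappa_1$), long rungs ($\tanh\kappa_2$) and defects. The sites of a rung are its two ends. The sum over $s$ keeps only the graphs in which each spin occurs an even number of times. Up to a factor independent of the $g_p$, $Z$ is thus a gas of connected graphs $P$, which are compatible when they share no site.

The $x$-edges join the $|P|$ sites of a polymer into $j(P)$ intervals. An interval may be a single site, or a full circle whose left end is chosen arbitrarily. We take
\begin{equation}
a(P)=\tfrac15\big[j(P)+2\Gamma|P|\big],\qquad a'=0.01\,a .
\end{equation}
Let $S_1$ bound the sum of $|\omega|e^{1.01a}$ over the polymers containing a given site. Let $S_2$ bound the same sum over the polymers having a given site as the left end of an interval. If two intervals meet, one contains the left end of the other. The left side of Eq.~(\ref{KP}) is thus at most $j(P)S_1+|P|S_2$, and it suffices to show
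\begin{equation}\label{S}
S_1\le0.2,\qquad S_2\le0.4\,\Gamma .
\end{equation}

We estimate the sums with the larger factor $e^{1.02a}$. The number $|P|$ is at most the number of $x$-edges plus $j(P)$. Each $x$-edge then carries at most $e^{-\mu}$, with $\mu=1.592\,\Gamma$, and each interval carries $e^{0.204(1+2\Gamma)}$. By Eq.~(\ref{ratio}), a long rung together with one interval factor weighs at most $t=0.221\,\Gamma$. We set
\begin{equation}
\varrho=4t/\mu<0.56 .
\end{equation}
A \emph{node} is a maximal group of rungs and defects connected through common sites. It is \emph{simple} if it is a single long rung, and \emph{rare} otherwise. A polymer without nodes is a circle around the torus, and its contribution vanishes as the torus grows.

\emph{Polymers with only simple nodes.} By parity, such a polymer is a loop made of $k\ge2$ long rungs and $k$ intervals. Fix one interval and follow the loop from its right end. Each of the first $k-1$ rungs has two directions. Each of the next $k-2$ intervals has two directions and any length, and gives at most $2/\mu$. The last interval is fixed up to its direction around the torus, and the last rung is fixed. Apart from the edges of the first interval, the total weight is at most
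\begin{equation}
\sum_{k\ge2}t^k\,2^{k-1}\Big(\frac2\mu\Big)^{k-2}\cdot2=\frac{\mu^2}4\,\frac{\varrho^2}{1-\varrho}<0.179\,\mu^2 .
\end{equation}
The sum over the first interval gives at most $1/\mu$ if its left end is fixed, and $[1+o(1)]/\mu^2$ if it only has to contain a given site. These loops contribute at most $0.18$ to $S_1$ and $0.29\,\Gamma$ to $S_2$.

\emph{Polymers with a rare node.} A rare node $\mathcal N$ is a single short rung, a single defect, or a connected family of at least two rungs or defects. By Eq.~(\ref{nu}) and the tree bound, for each fixed $R$,
\begin{equation}\label{rare}
\sum_{{\rm rare}\ \mathcal N\ni i}|\omega(\mathcal N)|R^{|\mathcal N|}\le C_R\,[c+o(1)]\,\Gamma .
\end{equation}
The ends of an interval are sites of nodes, and we share the factor of the interval equally between them. A full circle is charged to a rare node on it. A simple node then weighs at most $t$, and a rare one at most $|\omega(\mathcal N)|2^{|\mathcal N|}$.

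The $x$-edges form lines between consecutive node sites. A polymer is determined by its nodes and by the list of directions, left or right, in which lines leave their sites. Root the polymer at a rare node, choose a spanning tree of lines, and bound the weights of the other lines by 1.

We claim that the total weight of what can hang from one outgoing line is at most 3. The proof is by induction on the depth of the tree. A line outside the tree gives 1. A line in the tree gives $1/\mu$ from its length, and it ends on a new node. A simple node has two orientations and exactly one further line, which has two directions. At a rare node, each of at most $2|\mathcal N|$ directions is empty or carries a line, and gives at most $1+3$. The total is at most
\begin{equation}
1+3\varrho+\frac1\mu\sum_{{\rm rare}\ \mathcal N\ni i}|\omega(\mathcal N)|\,32^{|\mathcal N|}\le2.68+C[c+o(1)],
\end{equation}
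which is less than 3 for small $c$ and $T$. This proves the claim.

By Eq.~(\ref{rare}), the polymers with a rare node at a given site have total weight at most $C[c+o(1)]\Gamma$, including the factor $e^{1.02a}$. By translation invariance of the bounds, their contributions to $S_1$ and $S_2$ are at most a constant times the same sum with $e^{1.02a}$ replaced by $|P|e^{1.01a}$ and $j(P)e^{1.01a}$. Now $\Gamma|P|$ and $j(P)$ are at most $Ce^{0.01a}$. The contributions are therefore at most $C[c+o(1)]$ and $C[c+o(1)]\Gamma$. For small $c$ and $T$, the inequalities (\ref{S}) follow.

\emph{Analyticity and decay.} By result (ii), $\ln Z$ per site is analytic and uniformly bounded for all perturbations with $|g_p|<\epsilon^2$. Every spin and every bond lies in a cell. Small complex changes of the temperature, the couplings and the fields are thus perturbations of this kind, and $\psi$ is analytic by Vitali's theorem.

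To obtain the correlation of two spins, we take $g_p$ proportional to each of them in a cell containing it, and differentiate $\ln Z$ once in each coefficient. Only clusters of polymers which reach both cells contribute. Up to additive constants, these have $\sum|P|\ge|\Delta x|$ and $\sum j(P)\ge|\Delta y|/2$. Result (ii) and Cauchy's formula give
\begin{equation}
|\langle\sigma\sigma'\rangle|\le C(T)\,e^{-c'(\Gamma|\Delta x|+|\Delta y|)}
\end{equation}
with $c'>0$, uniformly in the volume. The film is thus in phase P whenever $|\kappa_1|\le c\Gamma$. This range contains $|\delta-\delta_0|\le c_1u^L$ for small $c_1$, and the proof of the theorem is complete.

\section{Conclusion}\label{concl}

We have shown that the partially disordered phase of the Kagom\'e model exists in films of every thickness and in 3D. The low-temperature reentrant phase exists if and only if $L\le2+J_\perp/J_1$. In thicker films and in the crystal it is replaced by a first-order line.

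The reason is that the NN coupling between sheets vanishes at the boundary between F and X, so that two much weaker effects decide the outcome. Kinks cost an energy $2LJ_1$ and disorder the sheets. Surface flips cost $4J_1+2J_\perp$ and lock each sheet to its second neighbors. The cheaper excitation prevails, and the kinks do so when the costs are equal. The critical thickness is thus set by the surfaces.

Some questions remain open. The theorem holds below a temperature $T_0$ which depends on $L$ and which we have not estimated, so the first-order line of a thick film may still open into a reentrant phase at higher temperatures. For $L\le L_c$, we have located the boundaries of the paramagnetic phase only up to constant factors in its width, and we have not determined the order of the transitions there. Finally, the bcc model of Ref.~\cite{BCC} has a different set of ground states and is not covered by our proof.

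\end{document}
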